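\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propn}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ml}{\mathcal{M}_{\ell,\lambda}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[A short proof of the Bennett--Harrison inequality]{A short proof of the Bennett--Harrison inequality for oscillatory integrals of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weighted inequalities, oscillatory integrals, maximal functions}
\subjclass[2020]{42B20; 42B25}

\begin{abstract}
We give an elementary proof of the two-weight $L^2$ inequality of Bennett and Harrison for convolution with an oscillatory kernel of finite type on the line. We cut up the kernel in physical space and work on one level set of the weight at a time. No subdyadic frequency decomposition is needed, and no weighted inequality is assumed. The six auxiliary Hardy--Littlewood maximal operators in the original inequality are reduced to three, and to two when the kernel has small support.
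\end{abstract}
\maketitle

\section{Introduction}

An inequality of the form
\begin{equation}\label{general}
\int|Tf|^2w\leq C\int|f|^2\mathcal{M}w,
\end{equation}
valid for every weight $w$, exchanges an operator $T$ that may depend on delicate cancellation for a positive operator $\mathcal{M}$. By duality it shows that $T$ is bounded on $L^q$, for $q\geq2$, whenever $\mathcal{M}$ is bounded on $L^{(q/2)'}$. For the classical operators of harmonic analysis, $\mathcal{M}$ can be built from the Hardy--Littlewood maximal operator $M$, its iterates $M^k$ and its fractional variants $M_\alpha$. Thus $M$ controls itself \cite{FS}, $M^3$ controls Calder\'on--Zygmund operators \cite{W89,P94}, and $M_{2\alpha}M^2$ controls fractional integration of order $\alpha$ \cite{P95}.

When $T$ is oscillatory, $\mathcal{M}$ must also record how $T$ displaces waves of different frequencies. The best known instance is Stein's proposal \cite{S79} that the disc multiplier be controlled by a maximal function of Kakeya type. Developing a method of Bennett, Carbery, Soria and Vargas \cite{BCSV}, Bennett and Harrison \cite{BH} proved \eqref{general} for convolution on the line with an oscillatory kernel whose phase has finite type. Their controlling operator is $M^2\Ml M^4$, where $\Ml$ is a fractional maximal operator over a tangential approach region.

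Later work placed this theorem in a general theory of multipliers. Bennett \cite{B} treated multipliers of Marcinkiewicz type, at the cost of further factors of $M$. Beltran and Bennett \cite{BB} recast the method as a pointwise estimate between subdyadic square functions, and obtained a controlling operator of the form $M^2\mathcal{M}M^4$ in all dimensions. Vergara \cite{V} has recently adapted their scheme to logarithmic phases. These arguments divide frequency space twice, first into dyadic blocks and then into smaller pieces of equal size. In \cite{BH,BB,V} the small pieces are separated by means of a band-limited majorant and reassembled by an inequality for equally spaced frequency projections. The dyadic blocks are handled by forward and reverse weighted Littlewood--Paley inequalities, which rest on results quoted from the literature.

Our aim is to prove the theorem of Bennett and Harrison without this apparatus. We cut the kernel into pieces with sharp cutoffs in physical space, so that every function we convolve with has compact support. One application of Plancherel's theorem then replaces the second decomposition, the separation and reassembly of its pieces, and the forward Littlewood--Paley inequality. We still need a reverse inequality, but only for Haar functions, and we prove it from scratch. Beyond basic real and Fourier analysis, the only result quoted is van der Corput's lemma. We do not attempt to recover the more general multiplier theorems of \cite{B,BB}.

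\section{Statement of results}

Fix an integer $\ell\geq2$, a point $x_0\in\R$ and a bounded open interval $U$ containing $x_0$. Let $\phi:\R\to\R$ be smooth, and suppose that for some $\epsilon>0$,
\begin{equation}\label{type}
\phi^{(k)}(x_0)=0\quad\text{for }2\leq k<\ell,\qquad
\epsilon\leq|\phi^{(\ell)}|\leq\epsilon^{-1}\quad\text{on }U.
\end{equation}
Given $\psi\in C_c^\infty(U)$ and $\lambda\geq1$, put
$$
K_\lambda=e^{i\lambda\phi}\psi,\qquad T_\lambda f=K_\lambda*f.
$$
A weight is any measurable function with values in $[0,\infty]$, and we take $M$ to be uncentred. The maximal operator of \cite{BH} is
$$
\Ml w(x)=\sup_{(y,r)\in\Gamma_{\ell,\lambda}(x)}(\lambda r)^{-\frac1{\ell-1}}\int_{y-r}^{y+r}w,
$$
where\footnote{As written, this region is empty when $\lambda=1$. We agree that the radius $r=\lambda^{-1/\ell}$ is always allowed, which changes nothing for $\lambda>1$.}
$$
\Gamma_{\ell,\lambda}(x)=\bigl\{(y,r):\lambda^{-1}<r\leq\lambda^{-\frac1\ell},\ |y-x|\leq(\lambda r)^{-\frac1{\ell-1}}\bigr\}.
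$$

\begin{theorem}\label{main}
For all $\lambda\geq1$, all weights $w$ and all locally integrable $f$,
\begin{equation}\label{mainineq}
\int_\R|T_\lambda f(x)|^2w(x)\,dx\leq C\int_\R|f(x)|^2\,M\Ml M^2w(x+x_0)\,dx,
\end{equation}
where $C$ depends only on $\ell$, $\epsilon$, $|U|$ and $\|\psi'\|_1$. If $|U|\leq1/4$, then $M\Ml M^2$ may be replaced by $\Ml M^2$.
\end{theorem}

Every weight $g$ satisfies $g\leq Mg$ almost everywhere, so \eqref{mainineq} remains true with $M^2\Ml M^4$ on the right. That statement is the main theorem of Bennett and Harrison \cite[Theorem 2.1]{BH}.\footnote{The shift is printed as $x-x_0$ in the arXiv version of \cite{BH}, where the theorem is reduced to the case $x_0=0$ by translation. Carrying out the translation gives $x+x_0$; see Section \ref{phase}.} Their uniform version follows too, since $C$ depends on the phase only through \eqref{type}. The reduction in the number of factors of $M$ appears to be new. For small $U$ it gives the inequality the same shape as P\'erez's inequality for fractional integrals \cite{P95}.

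\subsection*{The ideas behind the proof of Theorem \ref{main}}
The proof rests on the fact that an unweighted $L^2$ bound for compactly supported kernels implies a weighted one. The argument is the level set device used by Chang, Wilson and Wolff \cite{CWW} for the classical square function; see also \cite{CW}. We write $\widehat g(\xi)=\int g(x)e^{-ix\xi}\,dx$.

\begin{observation}\label{local}
Let $(g_\alpha)$ be a countable family of bounded, compactly supported functions with $\sum_\alpha|\widehat{g_\alpha}|^2\leq D$ on $\R$. Let $u$ and $v_\alpha$ be weights such that $v_\alpha(y)\leq u(x)$ whenever $y-x\in\supp g_\alpha$. Then for all locally integrable $f$,
$$
\sum_\alpha\int_\R|g_\alpha*f|^2v_\alpha\leq D\int_\R|f|^2u.
$$
\end{observation}

\begin{proof}
Let $t>0$. If $v_\alpha(y)>t$, then $g_\alpha*f(y)=g_\alpha*(f\one_{\{u>t\}})(y)$. Hence, by Plancherel's theorem,
$$
\sum_\alpha\int_{\{v_\alpha>t\}}|g_\alpha*f|^2\leq\sum_\alpha\|g_\alpha*(f\one_{\{u>t\}})\|_2^2\leq D\int_{\{u>t\}}|f|^2.
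$$
Now integrate in $t$.
\end{proof}

To see where $\Ml$ comes from, consider the part of $K_\lambda$ at distance about $\rho\geq\lambda^{-1/\ell}$ from $x_0$. Once the linear part of the phase is removed, it oscillates with wavelength $r=(\lambda\rho^{\ell-1})^{-1}$, and its Fourier transform is $O(\sqrt{\rho r})$. A reverse Littlewood--Paley inequality allows us to average the weight at scale $r$. Observation \ref{local} then asks for a weight $u(x)$ that exceeds $\rho r$ times every such average within distance $\rho$ of $x$. Since $\rho=(\lambda r)^{-1/(\ell-1)}$, this is exactly what $\Ml$ provides.

We normalise the phase in Section \ref{phase} and prove the reverse Littlewood--Paley inequality in Section \ref{LP}. The kernel is decomposed in Section \ref{kernel}, and Theorem \ref{main} is proved in Section \ref{proof}.

\section{Properties of the phase}\label{phase}

If $T^0_\lambda$ denotes convolution with $K_\lambda(\cdot+x_0)$, then
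$$
\int_\R|T_\lambda f|^2w=\int_\R|T_\lambda^0f(x)|^2w(x+x_0)\,dx.
$$
As $M$ and $\Ml$ commute with translations, we may assume that $x_0=0$. Subtracting an affine function from $\phi$ only multiplies $f$ and $T_\lambda f$ by functions of modulus one, so we may also assume that $\phi(0)=\phi'(0)=0$. Taylor's theorem and \eqref{type} now give
\begin{equation}\label{taylor}
|\phi'(x)|\sim|x|^{\ell-1},\qquad|\phi''(x)|\sim|x|^{\ell-2}\qquad(x\in U\setminus\{0\}).
\end{equation}
We shall use nothing else about $\phi$.

\subsubsection*{Notation}
The constants implicit in $\lesssim$, $\gtrsim$ and $\sim$ depend at most on $\ell$, $\epsilon$, $|U|$ and $\|\psi'\|_1$. We put $\ell'=\ell/(\ell-1)\in(1,2]$ and $R=\max\{1,4|U|\}$, so that $U\subseteq[-R/4,R/4]$. For integers $j\geq0$ let
$$
r_j=2^{-j}\lambda^{-\frac1\ell},\qquad
\rho_j=(\lambda r_j)^{-\frac1{\ell-1}}=2^{\frac j{\ell-1}}\lambda^{-\frac1\ell}.
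$$
Thus, for all $j,k\geq0$,
\begin{equation}\label{scales}
\lambda\rho_j^{\ell-1}=1/r_j,\qquad r_j=2^{-\ell'j}\rho_j,\qquad r_k\leq\rho_j\leq\rho_{j+1}\leq2\rho_j.
\end{equation}

\section{A weighted Littlewood--Paley inequality}\label{LP}

For $k\geq0$ let $A_kF(y)$ be the mean of $F$ over $[y,y+r_k/2]$. Define step functions $h_k$ by
$$
h_0*F=A_1F,\qquad h_k*F=A_{k+1}F-A_kF\quad(k\geq1).
$$
Each $h_k$ is supported in $[-r_k/2,0]$, and for $k\geq1$ it is an $L^1$-normalised Haar function.

\begin{propn}\label{reverse}
For all weights $w$ and all locally integrable $F$,
$$
\int_\R|F|^2w\lesssim\sum_{k\geq0}\int_\R|h_k*F|^2A_k(M^2w).
$$
\end{propn}

This is a translation-invariant form of a known dyadic inequality. Estimates of this kind go back to \cite{CWW,W87}, and the dyadic form is essentially dual to an embedding theorem of Nazarov, Reznikov, Treil and Volberg \cite{NRTV}. From \cite{NRTV} we borrow the idea of applying a convexity argument to the distribution function of $w$. We do this for each level set separately, using the functions
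$$
B_1(p)=p\log(e/p),\qquad B_2(p)=p\log^2(e/p)\qquad(0\leq p\leq1),
$$
with $B_1(0)=B_2(0)=0$. Note that $B_1\leq B_2$, and that $B_1$ is continuous and increasing, with $B_1(1)=1$ and $B_1''(p)=-1/p$.

\begin{lemma}\label{twopoint}
If $a,b\in\mathbb{C}$ and $p\pm d\in[0,1]$, then
$$
\tfrac12|a+b|^2B_1(p+d)+\tfrac12|a-b|^2B_1(p-d)\leq|a|^2B_1(p)+3|b|^2B_2(p).
$$
\end{lemma}

\begin{proof}
We may assume that $p>0$ and $d\geq0$. Put $L=\log(e/p)\geq1$ and write $B_1(p\pm d)=\mu\pm\nu$. As a function of $d$, $\mu$ is even and has second derivative $-p/(p^2-d^2)\leq-1/p$. So $\mu\leq B_1(p)-d^2/(2p)$. By monotonicity and concavity,
$$
0\leq B_1(p+d)-B_1(p)\leq B_1(p)-B_1(p-d)\leq dB_1(p)/p=dL,
$$
so $0\leq\nu\leq dL$. The left side of the desired inequality is therefore
$$
(|a|^2+|b|^2)\mu+2\operatorname{Re}(a\bar b)\nu
\leq|a|^2B_1(p)+|b|^2pL+\Bigl(2|a||b|dL-\frac{|a|^2d^2}{2p}\Bigr).
$$
On completing the square, the bracket is at most $2|b|^2pL^2$.
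\end{proof}

The second lemma is a form of the classical relation between $M$ and $L\log L$, due to Stein \cite{S69} and Herz (see \cite[Chapter 3]{BS}).

\begin{lemma}\label{loglemma}
For every bounded interval $I$ and every weight $w$,
$$
\int_0^\infty B_2\Bigl(\frac{|I\cap\{w>t\}|}{|I|}\Bigr)\,dt\lesssim\frac1{|I|}\int_IM^2w.
$$
\end{lemma}

\begin{proof}
We may take $I=(0,1)$. For a weight $g$ let $g^*$ be the decreasing rearrangement of $g|_I$, and let $Hg(s)=s^{-1}\int_0^sg$. We first check Herz's inequality
\begin{equation}\label{herz}
H(g^*)(s)\leq2(Mg)^*(s)\qquad(0<s<1).
\end{equation}
Suppose that $\tau=(Mg)^*(s)$ is finite. The open set $\Omega=I\cap\{Mg>\tau\}$ has measure at most $s<1$. Each of its components therefore has an endpoint in $I\setminus\Omega$, so the mean of $g$ over the component is at most $\tau$. Since $g\leq\tau$ almost everywhere on $I\setminus\Omega$, we get
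$$
\int_0^sg^*\leq\tau s+\int_I(g-\tau)_+\leq\tau s+\int_\Omega g\leq2\tau s,
$$
which is \eqref{herz}.

Two applications of \eqref{herz} give $H^2(w^*)\leq4(M^2w)^*$. Since $B_2(p)\leq\int_0^p\log^2(e/s)\,ds$, Fubini's theorem bounds the left side of the lemma by
\begin{align*}
\int_0^1w^*(s)\log^2(e/s)\,ds&\leq2\int_0^1w^*(s)\bigl(1+\log^2(1/s)\bigr)\,ds\\
&=2\int_Iw+4\int_0^1H^2(w^*)\leq18\int_IM^2w.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{reverse}]
Let $E\subseteq\R$ be measurable, and for $k\geq1$ put
$$
Q_k=\int_\R|A_kF|^2B_1(A_k\one_E).
$$
For any locally integrable $G$, the values of $A_{k+1}G$ at $y$ and at $y+r_k/4$ are $A_kG(y)+h_k*G(y)$ and $A_kG(y)-h_k*G(y)$ respectively. Apply Lemma \ref{twopoint} with
$$
a=A_kF(y),\quad b=h_k*F(y),\quad p=A_k\one_E(y),\quad d=h_k*\one_E(y),
$$
and integrate in $y$. Each term on the left contributes $Q_{k+1}/2$, so
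$$
Q_{k+1}\leq Q_k+3\int_\R|h_k*F|^2B_2(A_k\one_E).
$$
By Lebesgue's differentiation theorem and Fatou's lemma,
$$
\int_E|F|^2\leq\liminf_{k\to\infty}Q_k
\leq\int_\R|h_0*F|^2B_2(A_1\one_E)+3\sum_{k\geq1}\int_\R|h_k*F|^2B_2(A_k\one_E).
$$
Take $E=\{w>t\}$ and integrate over $t>0$. Lemma \ref{loglemma} says that
$$
\int_0^\infty B_2(A_k\one_{\{w>t\}})\,dt\lesssim A_k(M^2w)
$$
pointwise. For the first term we also use $A_1(M^2w)\leq2A_0(M^2w)$.
\end{proof}

\section{A spatial decomposition of the kernel}\label{kernel}

Let $J\geq0$ be the least integer with $\rho_J\geq1/2$. If $1\leq j\leq J$, then $\rho_j\leq2\rho_{j-1}<1$, which means that $r_j>\lambda^{-1}$. So all the radii $r_0,\dots,r_J$ are allowed in the definition of $\Ml$. Put
$$
S_0=\{|x|\leq R\rho_0/2\},\qquad S_j=\{R\rho_{j-1}/2<|x|\leq R\rho_j/2\}\quad(1\leq j\leq J),
$$
and $K^j=K_\lambda\one_{S_j}$. These sets are disjoint and cover $U$, so $K_\lambda=\sum_{j=0}^JK^j$.

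We use van der Corput's lemma in the following form \cite[Chapter VIII, \S1.2]{S93}. Let $\theta$ be smooth and real-valued on an interval $I$, with $\theta'$ monotone. If $m\in\{1,2\}$ and $|\theta^{(m)}|\geq\gamma>0$ on $I$, then
\begin{equation}\label{vdc}
\Bigl|\int_Ie^{i\theta}\psi\Bigr|\leq c\,\gamma^{-1/m}\bigl(\|\psi\|_\infty+\|\psi'\|_1\bigr)
\end{equation}
with $c$ absolute. In our case $\|\psi\|_\infty\leq\|\psi'\|_1$.

\begin{lemma}\label{fourier}
Let $\xi\in\R$, and let $n\geq0$ be the least integer with $|\xi|\leq1/r_n$. Then for $k\geq0$ and $0\leq j\leq J$,
$$
|\widehat{h_k}(\xi)|^2\lesssim2^{-2|k-n|}\qquad\text{and}\qquad
|\widehat{K^j}(\xi)|^2\lesssim2^{-\ell'|j-n|}\rho_jr_j.
$$
\end{lemma}

\begin{proof}
Note that $|\xi|>1/(2r_n)$ if $n\geq1$. The function $h_k$ has $L^1$ norm $1$ and total variation $O(1/r_k)$. Hence $|\widehat{h_k}(\xi)|\lesssim\min\{1,(r_k|\xi|)^{-1}\}$, which gives the first bound for $k\leq n$. If $k>n$, then $h_k$ has mean zero, so $|\widehat{h_k}(\xi)|\leq r_k|\xi|\leq2^{n-k}$.

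For the second bound let $\theta(x)=\lambda\phi(x)-x\xi$. The set $(S_j\cap U)\setminus\{0\}$ consists of at most two intervals. By \eqref{taylor} and \eqref{scales}, on each of them $\theta'$ is monotone and $|\lambda\phi'|\lesssim1/r_j$, while
$$
|\lambda\phi'|\sim\frac1{r_j}\quad\text{and}\quad|\theta''|\sim\frac1{\rho_jr_j}\qquad\text{if }j\geq1.
$$
Thus $|\widehat{K^j}(\xi)|^2\lesssim\rho_jr_j$. This follows from \eqref{vdc} with $m=2$ if $j\geq1$, and from $|S_0|^2\sim\rho_0r_0$ if $j=0$. It remains to consider $|j-n|$ larger than a suitable constant. In that case one of the terms in $\theta'=\lambda\phi'-\xi$ is at least twice as large as the other, and $|\theta'|\gtrsim1/r_N$ with $N=\max\{j,n\}$. By \eqref{vdc} with $m=1$,
$$
|\widehat{K^j}(\xi)|^2\lesssim r_N^2=2^{-2(N-j)}2^{-\ell'j}\rho_jr_j\leq2^{-\ell'N}\rho_jr_j.
$$
This suffices because $N\geq|j-n|$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{proof}

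Let $W=M^2w$. Put $u=\Ml W$ if $R=1$, that is, if $|U|\leq1/4$. Otherwise put $u=R\,M\Ml W$. Both assertions of the theorem will follow from
\begin{equation}\label{goal}
\int_\R|T_\lambda f|^2w\lesssim\int_\R|f|^2u.
\end{equation}
The only property of $u$ that we need is
\begin{equation}\label{uprop}
\rho_j\int_{z-r_j}^{z+r_j}W\leq u(x)\qquad\text{whenever }0\leq j\leq J\text{ and }|z-x|\leq R\rho_j.
\end{equation}
To see this, note that $\Ml W$ is at least as large as the left side at every point of $[z-\rho_j,z+\rho_j]$. This settles the case $R=1$. For $R>1$, average $\Ml W$ over $[z-R\rho_j,z+R\rho_j]$.

By Proposition \ref{reverse} and the Cauchy--Schwarz inequality in $j$,
\begin{align*}
\int_\R|T_\lambda f|^2w&\lesssim\sum_{k\geq0}\int_\R\Bigl|\sum_{j=0}^Jh_k*K^j*f\Bigr|^2A_kW\\
&\lesssim\sum_{j,k}2^{|j-k|/\ell}\int_\R|h_k*K^j*f|^2A_kW
=\sum_{j,k}\int_\R|g_{jk}*f|^2v_{jk},
\end{align*}
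where, with $\sigma=1+1/\ell$,
$$
g_{jk}=\Bigl(\frac{2^{\sigma|j-k|}}{\rho_jr_j}\Bigr)^{1/2}h_k*K^j,\qquad
v_{jk}=2^{-|j-k|}\rho_jr_j\,A_kW.
$$
We check the two hypotheses of Observation \ref{local}.

First, fix $\xi$ and let $n$ be as in Lemma \ref{fourier}. Since $|j-k|\leq|j-n|+|k-n|$ and $\sigma<\ell'\leq2$, that lemma gives
$$
\sum_{j,k}|\widehat{g_{jk}}(\xi)|^2\lesssim\sum_j2^{-(\ell'-\sigma)|j-n|}\sum_k2^{-(2-\sigma)|k-n|}\lesssim1.
$$

Second, suppose that $y-x\in\supp g_{jk}\subseteq[-r_k/2,0]+[-R\rho_j/2,R\rho_j/2]$. Then every point $z$ of $I=[y,y+r_k/2]$ satisfies $|z-x|\leq r_k/2+R\rho_j/2\leq R\rho_j$. Cover $I$ by $\max\{1,r_k/r_j\}$ intervals of radius $r_j$ with centres in $I$, and apply \eqref{uprop} to each. This gives
$$
\rho_jr_j\,A_kW(y)=\frac{2r_j}{r_k}\,\rho_j\int_IW\leq2\max\Bigl\{\frac{r_j}{r_k},1\Bigr\}u(x)\leq2\cdot2^{|j-k|}u(x),
$$
that is, $v_{jk}(y)\leq2u(x)$.

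Observation \ref{local}, applied with the weight $2u$, now yields \eqref{goal}. This proves Theorem \ref{main}.\qed

\begin{thebibliography}{99}

\bibitem{BB} D. Beltran and J. Bennett, \emph{Subdyadic square functions and applications to weighted harmonic analysis}, Adv. Math. \textbf{307} (2017), 72--99.

\bibitem{BS} C. Bennett and R. Sharpley, \emph{Interpolation of Operators}, Academic Press, 1988.

\bibitem{B} J. Bennett, \emph{Optimal control of singular Fourier multipliers by maximal operators}, Anal. PDE \textbf{7} (2014), 1317--1338.

\bibitem{BCSV} J. Bennett, A. Carbery, F. Soria and A. Vargas, \emph{A Stein conjecture for the circle}, Math. Ann. \textbf{336} (2006), 671--695.

\bibitem{BH} J. Bennett and S. Harrison, \emph{Weighted norm inequalities for oscillatory integrals with finite type phases on the line}, Adv. Math. \textbf{229} (2012), 2159--2183; arXiv:1110.6031.

\bibitem{CWW} S.-Y. A. Chang, J. M. Wilson and T. H. Wolff, \emph{Some weighted norm inequalities concerning the Schr\"odinger operators}, Comment. Math. Helv. \textbf{60} (1985), 217--246.

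\bibitem{CW} S. Chanillo and R. L. Wheeden, \emph{Some weighted norm inequalities for the area integral}, Indiana Univ. Math. J. \textbf{36} (1987), 277--294.

\bibitem{FS} C. Fefferman and E. M. Stein, \emph{Some maximal inequalities}, Amer. J. Math. \textbf{93} (1971), 107--115.

\bibitem{NRTV} F. Nazarov, A. Reznikov, S. Treil and A. Volberg, \emph{A Bellman function proof of the $L^2$ bump conjecture}, J. Anal. Math. \textbf{121} (2013), 255--277.

\bibitem{P94} C. P\'erez, \emph{Weighted norm inequalities for singular integral operators}, J. London Math. Soc. (2) \textbf{49} (1994), 296--308.

\bibitem{P95} C. P\'erez, \emph{Sharp $L^p$-weighted Sobolev inequalities}, Ann. Inst. Fourier (Grenoble) \textbf{45} (1995), 809--824.

\bibitem{S69} E. M. Stein, \emph{Note on the class $L\log L$}, Studia Math. \textbf{32} (1969), 305--310.

\bibitem{S79} E. M. Stein, \emph{Some problems in harmonic analysis}, Proc. Sympos. Pure Math. \textbf{35}, Part 1, Amer. Math. Soc., 1979, 3--20.

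\bibitem{S93} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{V} V. Vergara, \emph{Logarithmic oscillatory multipliers and log-subdyadic square functions}, preprint (2026), arXiv:2605.27746.

\bibitem{W87} J. M. Wilson, \emph{Weighted inequalities for the dyadic square function without dyadic $A_\infty$}, Duke Math. J. \textbf{55} (1987), 19--49.

\bibitem{W89} J. M. Wilson, \emph{Weighted norm inequalities for the continuous square function}, Trans. Amer. Math. Soc. \textbf{314} (1989), 661--692.

\end{thebibliography}
\end{document}
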